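# A short proof of the Shen–Guo formula for the Nakayama automorphism of a graded Ore extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=A[z;\sigma,\delta]$ be a graded Ore extension of a Koszul Artin–Schelter regular algebra. Shen and Guo proved that its Nakayama automorphism satisfies $\mu_B|_A=\sigma^{-1}\mu_A$ and $\mu_B(z)=\operatorname{hdet}(\sigma)z+\nabla_\sigma\cdot\delta$, where $\nabla_\sigma\cdot\delta$ is the $\sigma$-divergence of $\delta$. We give a short proof. The superpotential of $B$ can be built by a recursion from the right or from the left, and comparing the last steps of the two recursions gives the formula. The same argument shows that the divergence is well defined.

## 1. The theorem

Let $k$ be any field. For a connected graded Artin–Schelter (AS) regular algebra $C$ of dimension $n$, the *Nakayama automorphism* $\mu_C$ is the graded automorphism such that
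$$\operatorname{Ext}^n_{C^e}(C,C^e)\cong C^{\mu_C}$$
as graded bimodules, up to a degree shift. Here $C^{\mu}$ is $C$ with the action $a\cdot x\cdot b=ax\mu(b)$.

Let $A=T(V)/(R)$ be Koszul and AS-regular of dimension $d$, not necessarily noetherian. We take $d\ge1$, since $d=0$ gives only $A=k$ and $B=k[z]$. The spaces $W_i=W_i(A)\subseteq V^{\otimes i}$ are
$$W_0=k,\quad W_1=V,\quad W_2=R,\quad W_{i+1}=(V\otimes W_i)\cap(W_i\otimes V)\quad(i\ge2).$$
The space $W_d$ is one-dimensional. Fix a generator $\omega$.

Let $\sigma$ be a graded automorphism of $A$ and $\delta$ a $\sigma$-derivation of degree one, so $\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. Let $B=A[z;\sigma,\delta]$, with $\deg z=1$ and $za=\sigma(a)z+\delta(a)$.

Following Shen and Guo [SG, Definition 2.6], a *sequence pair* for $\delta$ is a family of linear maps
$$r_i:W_i\to W_i\otimes V,\qquad l_i:W_i\to V\otimes W_i\qquad(i\ge0)$$
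with the following properties. First, $r_0=l_0=0$, and $r_1=l_1:V\to V\otimes V$ lifts $\delta|_V:V\to A_2$. Second, on $W_i$ for $i\ge2$,
$$r_i+(-1)^il_i=\sigma\otimes r_{i-1}+(-1)^i\,l_{i-1}\otimes\mathrm{id},\tag{1}$$
$$r_i\equiv r_{i-1}\otimes\mathrm{id}+\sigma^{\otimes(i-1)}\otimes r_1\pmod{V^{\otimes(i-1)}\otimes R}.\tag{2}$$
In [SG] these maps are written $\delta_{i,r}$ and $\delta_{i,l}$. A sequence pair determines elements $\delta_r,\delta_l\in V$ by
$$r_d(\omega)=\omega\otimes\delta_r,\qquad l_d(\omega)=\delta_l\otimes\omega.$$

**Theorem** (Shen–Guo [SG, Corollary 3.1 and Theorem 3.9]). *Sequence pairs exist. The element*
$$\nabla_\sigma\cdot\delta:=\delta_r+\mu_A\sigma^{-1}(\delta_l)$$
*does not depend on the sequence pair, and*
$$\mu_B|_A=\sigma^{-1}\mu_A,\qquad \mu_B(z)=\operatorname{hdet}(\sigma)\,z+\nabla_\sigma\cdot\delta .$$

### Previous work

Liu, Wang and Wu [LWW] showed, for any skew Calabi–Yau algebra $A$, that one can take $\mu_B|_A=\sigma^{-1}\mu_A$ and $\mu_B(z)=uz+b$ for some $u,b\in A$. In the graded setting, $u$ was identified with $\operatorname{hdet}(\sigma)$ by Zhu, Van Oystaeyen and Zhang [ZVZ] for Koszul algebras, and by Shen, Zhou and Lu [SZL] for noetherian algebras generated in degree one. Liu and Ma [LM] found $u$ and $b$ for polynomial algebras. See also [WZ] for related work using homological determinants.

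The simplest proof of the full theorem known to me is the original one in [SG]. After constructing sequence pairs, it proves that the divergence is well defined by a chain homotopy and alternating-sum identities. It then resolves $k_B$ by a mapping cone, lifts cocycles to chain maps, and computes the Yoneda products of $\operatorname{Ext}^1_B(k,k)$ with $\operatorname{Ext}^d_B(k,k)$ in both orders. A matrix calculation gives the Nakayama automorphism of the Frobenius algebra $\operatorname{Ext}_B(k,k)$, which is dualized to obtain $\mu_B$. The later extension to double Ore extensions [CSW] follows the same method.

### What is new

The contribution of this paper is the proof. Its key observation is that **identity (1) makes two recursions for the same tensor agree**. One recursion exposes the last tensor factor and the other exposes the first. Their agreement shows that the tensor is the superpotential of $B$, and it displays $\mu_B$.

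This reverses the order of [SG], where the formula for $\mu_B$ is used to verify the superpotential. The mapping cone, the Yoneda products, the Frobenius duality and the separate proof of independence all become unnecessary. The existence of sequence pairs is proved by a single lifting argument that produces $r_i$ and $l_i$ together. No result of [SG] is used.

## 2. Standard facts

We use three published facts.

**(F1) The Koszul bimodule resolution** [VdB, §3]. Let $C$ be Koszul. Put $K_i=C\otimes W_i(C)\otimes C$ and write $a[w]b$ for $a\otimes w\otimes b$. Then $K_\bullet$ is a graded free bimodule resolution of $C$, with differential
$$\partial[w]=\sum v'[w']+(-1)^i\sum[w'']v''.$$
Here $w=\sum v'\otimes w'=\sum w''\otimes v''\in W_i(C)$, with $v',v''\in C_1$ and $w',w''\in W_{i-1}(C)$. If $C$ is also AS-regular of dimension $n$, then $W_{n+1}(C)=0$ and $\dim W_n(C)=1$; see [MS, §2].

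**(F2)** $B$ is Koszul [CS, Theorem 10.2] and AS-regular of dimension $d+1$ ([LWW, Theorem 3.3] with [RRZ, Lemma 1.2]).

**(F3)** $\sigma^{\otimes d}(\omega)=\operatorname{hdet}(\sigma)\,\omega$ [MS, Theorem 1.2].

Facts (F2) and (F3) are also taken as known in [SG]. We take no information about the values of $\mu_B$ from these sources.

The next lemma is the well-known twisted cyclic symmetry of the superpotential; see [DV], [BSW] and [MS, Theorem 4.4]. We include a proof to fix the conventions.

**Lemma.** *Let $C$ be Koszul and AS-regular of dimension $n\ge1$. Suppose that $0\ne w\in W_n(C)$ is written as*
$$w=\sum_j a_j\otimes\eta_j=(-1)^{n-1}\sum_j\eta_j\otimes b_j,$$
*where $a_j,b_j\in C_1$ and the $\eta_j\in W_{n-1}(C)$ are linearly independent. Then $\mu_C(a_j)=b_j$ for all $j$, and the $a_j$ span $C_1$.*

*Proof.* After adding terms with $a_j=b_j=0$, we may assume that the $\eta_j$ form a basis. The last differential in (F1) is
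$$[w]\longmapsto\sum_j\big(a_j[\eta_j]-[\eta_j]b_j\big).$$
Dualizing gives $\operatorname{Ext}^n_{C^e}(C,C^e)$ as the quotient of $C\otimes C$, with its inner action $a\cdot(u\otimes v)\cdot b=ub\otimes av$, by the sub-bimodule generated by the elements $a_j\otimes1-1\otimes b_j$. So this bimodule has one generator $e$, and its defining relations are $ea_j=b_je$.

Thus, for $a,b\in C_1$, we have $ea=be$ exactly when $(a,b)$ lies in the span of the pairs $(a_j,b_j)$. A graded isomorphism with a shift of $C^{\mu_C}$ sends $e$ to a nonzero scalar, so $ea=be$ also holds exactly when $b=\mu_C(a)$. Hence the pairs $(a_j,b_j)$ span the graph of $\mu_C|_{C_1}$. ∎

## 3. Proof of the formula

Fix any sequence pair; existence is proved in §4. Put $h=\operatorname{hdet}(\sigma)$, $\widehat V=B_1=V\oplus kz$ and $\widehat W_i=W_i(B)$. Since the relations of $A$ hold in $B$, we have $W_i\subseteq\widehat W_i$.

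**Step 1: two recursions.** Define $\rho_i:W_i\to W_i\otimes\widehat V$ and $\lambda_i:W_i\to\widehat V\otimes W_i$ by
$$\rho_i(w)=\sigma^{\otimes i}(w)\otimes z+r_i(w),\qquad \lambda_i(w)=z\otimes w-l_i(w).$$
Identity (1) can be written as
$$(-1)^i(\rho_i-\sigma\otimes\rho_{i-1})=\lambda_i-\lambda_{i-1}\otimes\mathrm{id},\tag{3}$$
because the terms containing $z$ cancel on each side.

Define $s_i:W_i\to\widehat V^{\otimes(i+1)}$ by $s_0(1)=z$ and
$$s_i=s_{i-1}\otimes\mathrm{id}+(-1)^i\rho_i\qquad(i\ge1).\tag{R}$$
We claim that also
$$s_i=\lambda_i-\sigma\otimes s_{i-1}\qquad(i\ge1).\tag{L}$$
For $i=1$, both formulas give the Ore relation
$$s_1(v)=z\otimes v-\sigma(v)\otimes z-r_1(v)\in\widehat W_2.$$
For $i\ge2$, apply (R) to both $s_i$ and $s_{i-1}$. On $W_i$ this gives
$$s_i+\sigma\otimes s_{i-1}=(s_{i-1}+\sigma\otimes s_{i-2})\otimes\mathrm{id}+(-1)^i(\rho_i-\sigma\otimes\rho_{i-1}).$$
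The first summand on the right is $\lambda_{i-1}\otimes\mathrm{id}$ by induction, so the sum is $\lambda_i$ by (3). This proves (L).

It follows that $s_i(W_i)\subseteq\widehat W_{i+1}$. We have seen this for $i=0,1$. For $i\ge2$, by induction, (R) puts $s_i(W_i)$ in $\widehat W_i\otimes\widehat V$ and (L) puts it in $\widehat V\otimes\widehat W_i$. The intersection of these two spaces is $\widehat W_{i+1}$.

**Step 2: reading off $\mu_B$.** Choose a basis $\{\eta_j\}$ of $W_{d-1}$. By the Lemma for $A$,
$$\omega=\sum_jx_j\otimes\eta_j=(-1)^{d-1}\sum_j\eta_j\otimes\mu_A(x_j),\tag{4}$$
where the $x_j$ span $V$. Put $\widehat\omega=s_d(\omega)\in\widehat W_{d+1}$ and $\theta_j=-s_{d-1}(\eta_j)\in\widehat W_d$. Evaluating (L) and (R) at $\omega$, and using (4) and (F3), gives
$$
\begin{aligned}
\widehat\omega&=(z-\delta_l)\otimes\omega+\sum_j\sigma(x_j)\otimes\theta_j\\
&=(-1)^d\Big(\omega\otimes(hz+\delta_r)+\sum_j\theta_j\otimes\mu_A(x_j)\Big).
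\end{aligned}\tag{5}
$$

By (L) and the definition of $s_0$, we have $s_i(w)\equiv z\otimes w$ modulo $V\otimes\widehat V^{\otimes i}$. Hence $\widehat\omega\neq0$, and $\omega$ and the $\theta_j$ together are linearly independent. The Lemma for $B$ therefore applies to (5) and gives
$$\boxed{\ \mu_B(\sigma(x_j))=\mu_A(x_j),\qquad \mu_B(z-\delta_l)=hz+\delta_r.\ }$$
The $x_j$ generate $A$, so $\mu_B|_A=\mu_A\sigma^{-1}$. Consequently
$$\mu_B(z)=hz+\delta_r+\mu_A\sigma^{-1}(\delta_l).$$
In particular, $\delta_r+\mu_A\sigma^{-1}(\delta_l)$ equals $\mu_B(z)-hz$. It is therefore independent of the sequence pair, including the choice of the lift $r_1$.

Finally, apply $\sigma^{\otimes d}$ to (4) and use the Lemma for $A$ with the basis $\{\sigma^{\otimes(d-1)}(\eta_j)\}$. This gives $\mu_A\sigma(x_j)=\sigma\mu_A(x_j)$. So $\mu_A$ commutes with $\sigma$, and $\mu_B|_A=\sigma^{-1}\mu_A$. ∎

## 4. Existence of sequence pairs

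We lift $\delta$ to the resolution $K_\bullet$ of $A$ in (F1) by the usual comparison argument. Lifting a skew derivation to a bimodule resolution is a familiar device for Ore extensions; compare [GG] and [LWW].

The automorphism $\sigma$ acts diagonally on $K_\bullet$ and commutes with $\partial$. Consider linear maps $D_i:K_i\to K_i$ of degree one satisfying
$$D_i(axb)=\delta(a)\,x\,b+\sigma(a)\,D_i(x)\,b+\sigma(a)\,\sigma(x)\,\delta(b)\qquad(a,b\in A,\ x\in K_i).\tag{6}$$
Since $K_i$ is free on $W_i$ and $\delta$ is a $\sigma$-derivation, every linear map
$$(l_i,r_i):W_i\longrightarrow (K_i)_{i+1}=(V\otimes W_i)\oplus(W_i\otimes V)$$
extends uniquely to such a $D_i$. By (6), the difference $E=\partial D_i-D_{i-1}\partial$ satisfies $E(axb)=\sigma(a)E(x)b$. So $E=0$ as soon as $E$ vanishes on the generators $[w]$.

Take $l_0=r_0=0$, and let $l_1=r_1$ be any lift of $\delta|_V$. For $v\in V$,
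$$\partial D_1[v]=\delta(v)[1]-[1]\delta(v)=D_0\partial[v].$$
Now let $i\ge2$ and suppose $\partial D_{i-1}=D_{i-2}\partial$. For $w\in W_i$, the element $D_{i-1}\partial[w]$ is a cycle of degree $i+1$, hence a boundary. We can therefore choose $D_i[w]\in(K_i)_{i+1}$, linearly in $w$, with $\partial D_i[w]=D_{i-1}\partial[w]$. This defines all $l_i$ and $r_i$.

In the notation of (F1), the last equation reads
$$\partial D_i[w]=\sum\Big(\delta(v')[w']+\sigma(v')D_{i-1}[w']\Big)+(-1)^i\sum\Big((D_{i-1}[w''])v''+\sigma([w''])\delta(v'')\Big).$$
Both sides lie in
$$(K_{i-1})_{i+1}=(A_2\otimes W_{i-1})\oplus(V\otimes W_{i-1}\otimes V)\oplus(W_{i-1}\otimes A_2).$$
The middle components of the two sides are
$$\big(r_i+(-1)^il_i\big)(w)\quad\text{and}\quad\big(\sigma\otimes r_{i-1}+(-1)^il_{i-1}\otimes\mathrm{id}\big)(w),$$
which gives (1). The last components are the images in $W_{i-1}\otimes A_2$ of
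$$(-1)^ir_i(w)\quad\text{and}\quad(-1)^i\big(r_{i-1}\otimes\mathrm{id}+\sigma^{\otimes(i-1)}\otimes r_1\big)(w),$$
which gives (2). So the maps $r_i,l_i$ form a sequence pair, and the proof of the Theorem is complete. ∎

## 5. Two remarks

**The superpotential.** Unwinding (R) gives
$$\widehat\omega=\sum_{i=0}^d(-1)^i\big(\rho_i\otimes\mathrm{id}^{\otimes(d-i)}\big)(\omega).$$
This is the tensor of [SG, Theorem 3.11], which generalizes a construction of He, Van Oystaeyen and Zhang [HVZ]. Section 3 shows that it spans $\widehat W_{d+1}$, and (5) is its $\mu_B$-twisted cyclic symmetry. By Dubois-Violette's theorem [DV, Theorem 11], the relations of a Koszul AS-regular algebra of dimension $n\ge2$ are the partial derivatives of order $n-2$ of a generator of $W_n$. Hence $B$ is the derivation quotient algebra of $\widehat\omega$ of order $d-1$. The superpotential theorem of [SG] thus follows with no further calculation.

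**The smallest case.** Let $A=k[x]$, $\sigma(x)=qx$ and $\delta(x)=cx^2$. Then $\omega=x$ and $\delta_l=\delta_r=cx$. Equation (5) is the defining relation of $B$, grouped in two ways:
$$(z-cx)\otimes x-qx\otimes z=-\big(x\otimes(qz+cx)-z\otimes x\big).$$
It gives $\mu_B(qx)=x$ and $\mu_B(z-cx)=qz+cx$, so $\mu_B(z)=qz+c(1+q^{-1})x$. For $q=c=1$ this is the known Nakayama automorphism $x\mapsto x$, $z\mapsto z+2x$ of the Jordan plane.
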